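# Forward Induction across Contexts: Perfect Information and Twice-Repeated Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** An analyst sees how a dynamic game ended. She asks whether some context, possibly misaligned across players, makes the outcome consistent with Rationality and Common Strong Belief in Rationality (RCSBR). We prove that this question is EXPTIME-complete, already for a symmetric bimatrix game played twice. The lower bound survives payoff perturbations and covers every solution concept between strict best-reply sets and rationalizability. An $m\times m$ game played twice can require $2^{\Omega(m)}$ orders of reasoning to refute an outcome, or $2^{\Omega(m)}$ types to explain one. For perfect-information games without relevant ties, in contrast, we characterize the consistent outcomes exactly, with and without misalignment, and compute them in polynomial time for two players. The characterization answers in the negative a question of Battigalli and Friedenberg (2012).

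## 1 Introduction

### 1.1 Motivation & Results

Suppose that an analyst sees Ann choose *Out* in the game of Figure 1.

```
Ann ── Out ── (7,8)
 └─ In ── Bob ── Exit ── (9,5)
           └─ Stay ── Ann
                       ├─ Left ── Bob ── harsh ── (0,3)
                       │           └─ kind ── Ann ── up ── (10,6)
                       │                       └─ down ── (2,1)
                       └─ Right ─ Bob ── harsh ── (1,4)
                                   └─ kind ── Ann ── up ── (11,7)
                                               └─ down ── (3,2)
```
*Figure 1. Ann's payoff is listed first.*

Backward induction and Strong Rationalizability both predict $(11,7)$. Moreover, no single rational strategy of Bob deters *In*. A rational Bob gives up *Exit* only if he plans to be kind somewhere, so against any one such strategy Ann can obtain at least $9$. Yet *Out* is consistent with forward induction. If Ann is unsure *where* Bob would be kind, she may expect at most $6$ from entering.

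How can the analyst settle such questions in general? Battigalli and Friedenberg (2012) show that the predictions of RCSBR across all contexts are the *Full Strong Best-Reply Sets* (FSBRSs). Guarino and Ziegler (2022) extend this to players whose contexts disagree. Both answers are fixed-point conditions on sets of strategies, and a tree may have exponentially many strategies. One would like a test that can be carried out on the tree itself.

Our main result, Theorem 2, is that no efficient test exists. Deciding whether an outcome is consistent with RCSBR is EXPTIME-complete, with or without misalignment. This holds for two players who play a symmetric matrix game twice and observe the first round. Since $\mathrm{P}\neq\mathrm{EXPTIME}$, the impossibility of a polynomial-time test is unconditional.

The same construction applies to rationalizability and to its usual non-equilibrium refinements. Thus rationalizability is decidable in polynomial time when a matrix game is played once, and provably not when it is played twice. Theorem 3 shows that the difficulty lies in the players' reasoning itself: both its depth and the number of types it involves can be exponential.

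Theorem 1 gives a complete answer for perfect-information games without relevant ties. An outcome is consistent with RCSBR in a shared context if and only if every deviation is strictly deterred by a *lottery over justifiable strategies*. The outcomes that misalignment adds have an equally explicit description.

### 1.2 Related Literature

Our starting point is Guarino and Ziegler (2022), who build on Battigalli and Siniscalchi (2002) and Battigalli and Friedenberg (2012). The last paper also studies two-player perfect-information games without relevant ties. It shows that an FSBRS has a single outcome. That outcome arises in a pure Nash equilibrium, and also in a mixed equilibrium supported on sequentially justifiable strategies. Conversely, every *pure* equilibrium in justifiable strategies belongs to an FSBRS. The authors leave open whether every FSBRS outcome arises from such a pure equilibrium. Figure 1 shows that it need not, and Theorem 1 supplies the exact condition.

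Our proof of Theorem 1(1) follows the outline of their arguments. Asking only for rationality off the path recalls Reny (1992). Lemma 2 is close to the value-based description of admissible strategies in Berwanger (2007).

Iterated dominance is well understood for explicit matrices (Knuth, Papadimitriou, and Tsitsiklis, 1988; Pauly, 2016). Conitzer and Sandholm (2005) show that iterated dominance by pure strategies can take exponentially many rounds in Bayesian games. Brenguier, Raskin, and Sassolas (2014) study iterated admissibility in infinite games on graphs. Ganzfried (2025) gives a polynomial-time procedure for removing certain dominated *actions* from a tree. Our games have two stages, observed actions, and no chance moves or private information.

The reduction uses two familiar devices. One is a game on sets of states, in the spirit of Reif (1984). The other is the use of two stage-game equilibria as reward and punishment, as in Benoît and Krishna (1985).

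### 1.3 Synopsis

Section 2 recalls the framework, and Section 3 introduces our two tools. Section 4 treats perfect information and Section 5 treats twice-repeated games. Section 6 discusses the results. All proofs are in the Appendix.

## 2 Background Knowledge

### 2.1 Game-Theoretical Framework

A *game* is a finite extensive-form game with perfect recall and no chance moves. Simultaneous moves are allowed. The set of terminal histories, or *outcomes*, is $Z$, and payoffs are $u_i:Z\to\mathbb R$. In computational statements the input is the tree with rational payoffs.

Strategies are reduced plans of action. We write $S_i$ for player $i$'s strategies and $\zeta(s)$ for the outcome of a profile $s$. For a history or information set $x$, the sets $S_i(x)$ and $S_{-i}(x)$ consist of the strategies and opponents' profiles that *allow* $x$, that is, do not prevent it.

A perfect-information game has *no relevant ties* if, for any two distinct outcomes, the player moving at their last common predecessor is not indifferent between them.

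### 2.2 Beliefs & Related Objects

Player $i$'s *conditioning events* are $S_{-i}$ and the sets $S_{-i}(h)$ for her information sets $h$. A *conditional probability system* (CPS) $\mu$ assigns to each conditioning event $C$ a probability $\mu(\cdot|C)$ concentrated on $C$. It satisfies $\mu(t|D)=\mu(t|C)\mu(C|D)$ whenever $t\in C\subseteq D$. Its *initial belief* is $\mu(\cdot|S_{-i})$. It *strongly believes* a set $E$ if $\mu(E|C)=1$ for every conditioning event $C$ that meets $E$.

A strategy is a *sequential best reply* to $\mu$ if, at each own information set $h$ that it allows, it is optimal in $S_i(h)$ against $\mu(\cdot|S_{-i}(h))$. The set of these strategies is $\rho_i(\mu)$. A strategy is *justifiable* if it lies in $\rho_i(\mu)$ for some $\mu$. We use two standard facts.

**Fact 1.** Every element of $\rho_i(\mu)$ is a best reply to the initial belief. For every best reply $s_i$ to the initial belief, some element of $\rho_i(\mu)$ yields the same outcome as $s_i$ against each profile in that belief's support.

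For the second statement, re-optimize $s_i$ recursively at the information sets of probability zero.

**Fact 2.** Let $\nu_1,\dots,\nu_r$ be probabilities on $S_{-i}$ and let $\mu$ be a CPS. At each $C$, condition the first $\nu_k$ with $\nu_k(C)>0$, and use $\mu(\cdot|C)$ if there is none. The result is a CPS.

We denote this CPS by $[\nu_1,\dots,\nu_r;\mu]$. We omit $\mu$ when its choice is irrelevant, and write $\upsilon(E)$ for the uniform probability on $E$.

### 2.3 Solution Concepts

**Definition 1.** A nonempty product set $F\subseteq S$ is an *FSBRS* if, for every $i$ and $s_i\in F_i$, some CPS $\mu$ strongly believes $F_{-i}$ and satisfies $s_i\in\rho_i(\mu)\subseteq F_i$.

We study two sets of outcomes.

- The *aligned* outcomes $Z^{\rm al}$ are those of the profiles that belong to some FSBRS.
- The *misaligned* outcomes $Z^{\rm mis}$ are those of the profiles $s$ in which each $s_i$ belongs to the $i$-th component of some FSBRS. The FSBRS may depend on $i$.

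By Battigalli and Friedenberg (2012, Theorem 1), $Z^{\rm al}$ consists of the outcomes consistent with RCSBR in some type structure. By Guarino and Ziegler (2022, Propositions 1 and 2), the outcomes consistent with real RCSBR form $Z^{\rm al}$ if the separating type structures are required to be common, and $Z^{\rm mis}$ otherwise. At the level of outcomes, degeneracy makes no difference.

Put $\mathrm R^0=\mathrm{SR}^0=S$. Let $\mathrm R_i^{k+1}$ consist of the best replies to probabilities on $\mathrm R_{-i}^k$. Let $\mathrm{SR}_i^{k+1}$ consist of the strategies in $\mathrm{SR}_i^k$ that are sequential best replies to a CPS that strongly believes $\mathrm{SR}_{-i}^k$. The limits are *rationalizability*, which equals iterated strict dominance, and *Strong Rationalizability* (Pearce, 1984; Battigalli, 1997). Put $Z^{\rm rat}=\zeta(\mathrm R^\infty)$.

A nonempty product set $K$ is a *strict best-reply set* if each $s_i\in K_i$ is the unique best reply to some probability on $K_{-i}$. Let $Z^{\rm str}$ collect the outcomes of all such sets.

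**Lemma 1.**

1. $Z^{\rm str}\subseteq Z^{\rm al}\subseteq Z^{\rm mis}\subseteq Z^{\rm rat}$. The outcomes of Strong Rationalizability and of iterated admissibility also lie between $Z^{\rm str}$ and $Z^{\rm rat}$.
2. Let $K^0\supseteq\dots\supseteq K^r$ be nonempty product sets. Suppose that, for all $i$ and $k<r$, each element of $K_i^{k+1}$ is the unique best reply to a probability on $K_{-i}^k$. Then $K^r\subseteq\mathrm{SR}^r$.

## 3 Derived Objects

### 3.1 Justifiable Minmax Values

Fix a perfect-information game. Let $J_i$ be player $i$'s set of justifiable strategies, and let $J_i^x$ be the corresponding set in the subgame starting at $x$. Let $v_i(x)$ be the backward-induction value of $u_i$ at $x$ when $i$ maximizes $u_i$ and everyone else minimizes it.

**Lemma 2.** A strategy $s_i$ is justifiable if and only if, at each own node $h$ that it allows, it allows some outcome $z$ after $h$ with $u_i(z)\ge v_i(h)$.

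**Definition 2.** Player $i$'s *justifiable minmax value* at $x$ is
$$w_i(x)=\min_{\nu\in\Delta(J^x_{-i})}\ \max_{s_i}\ u_i(s_i,\nu),$$
with strategies and payoffs taken in the subgame at $x$. For terminal $x$, it equals $u_i(x)$.

Clearly $w_i(x)\ge v_i(x)$.

**Example 1.** In Figure 1, Bob has $v_b(\textit{In})=5$. By Lemma 2, his only unjustifiable strategy is to stay and be harsh on both sides. Suppose he stays and is kind only after *Left* with probability $p$, and only after *Right* otherwise. Ann then obtains $\max\{10p,\,11-10p\}$. Weight on his other justifiable strategies does not lower the minimum, so $w_a(\textit{In})=5.5$.

### 3.2 Survival Systems

**Definition 3.** A *survival system* consists of a set $Q$ of $n$ *tokens*, a set $L$ of *letters* partitioned into $\gamma$ pairs, and a map $\delta_\ell:Q\to2^Q$ for each letter $\ell$. Put $\delta_\ell(Y)=\bigcup_{q\in Y}\delta_\ell(q)$. Let $\mathcal W^0$ be the family of nonempty subsets of $Q$, and let
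$$\mathcal W^{k+1}=\{Y\neq\emptyset:\ \text{every pair contains a letter }\ell\text{ with }\delta_\ell(Y)\in\mathcal W^k\}.$$

One can picture an adversary who chooses pairs while we choose letters, trying to keep some token alive. The families $\mathcal W^k$ decrease in $k$, and each is closed under taking supersets. Their limit is $\mathcal W^\infty$.

**Lemma 3.** For each language $\Lambda$ in EXPTIME, a polynomial-time algorithm maps words to survival systems with the following property. If the word is in $\Lambda$, then $\mathcal W^\infty$ contains two disjoint sets. Otherwise $\mathcal W^\infty$ is empty.

## 4 Characterization

A *deviation from $z$ by player $i$* is a history $x$ obtained by following the path to $z$ up to a node of $i$ and taking a different action there.

**Theorem 1.** Consider a perfect-information game without relevant ties, with any number of players.

1. An outcome $z$ is in $Z^{\rm al}$ if and only if $u_i(z)>w_i(x)$ for every player $i$ and every deviation $x$ from $z$ by $i$.
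2. An outcome $z$ is in $Z^{\rm mis}$ if and only if each player $i$ has some $z^i\in Z^{\rm al}$ for which one of the following holds:
   - $z=z^i$;
   - $z$ passes through a deviation $x$ from $z^i$ by another player, and some strategy in $J_i^x$ allows $z$.
3. With two players, $Z^{\rm al}$ and $Z^{\rm mis}$ can be computed in polynomial time.

Part 1 says that, across contexts, the infinite hierarchy of strong beliefs imposes just one round of rationality on threats. Part 2 says that under misalignment each player follows an aligned path of her own until someone surprises her.

**Example 1 (continued).** Since $7>5.5$, *Out* is aligned. Against each strategy in $J_b$, however, Ann can obtain at least $9$. Hence *Out* is not the outcome of any pure Nash equilibrium in justifiable strategies. This answers the question of Battigalli and Friedenberg. Each player's payoffs are distinct, and the conclusion survives small perturbations.

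The other aligned outcomes are $(10,6)$ and $(11,7)$. Misalignment adds $(9,5)$, $(0,3)$, and $(1,4)$. In each of these, Bob expects *Out* and Ann expects him to stay and be kind.

## 5 Intractability

For a symmetric bimatrix game $G$, let $G^2$ be the game in which $G$ is played twice, first-round actions are observed, and payoffs are added. A game is *near* $G^2$ if it has the same tree and each terminal payoff differs from that of $G^2$ by less than $1$.

**Theorem 2.** For each language $\Lambda$ in EXPTIME, a polynomial-time algorithm maps words to pairs $(G,z)$. Here $G$ is a symmetric $m\times m$ game with integer payoffs polynomially bounded in $m$, and $z$ is an outcome of $G^2$. In every game near $G^2$:

1. if the word is in $\Lambda$, then $z\in Z^{\rm str}$;
2. otherwise, $z\notin Z^{\rm rat}$.

Consequently, every solution concept whose outcomes lie between $Z^{\rm str}$ and $Z^{\rm rat}$ has an EXPTIME-hard membership problem on twice-repeated games. Membership in each of $Z^{\rm al}$, $Z^{\rm mis}$, and $Z^{\rm rat}$ is EXPTIME-complete, both on twice-repeated games and on all games.

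**Theorem 3.** There is a constant $c>0$ such that, for infinitely many $m$, each of the following holds for some symmetric $m\times m$ game $G$ and some outcome $z$, in every game near $G^2$.

1. The outcome $z$ lies in $\zeta(\mathrm{SR}^k)$, and hence in $\zeta(\mathrm R^k)$, for all $k\le2^{cm}$, but $z\notin Z^{\rm rat}$.
2. The outcome $z$ lies in $Z^{\rm al}$, but every type structure in which $z$ occurs at a state of RCSBR has at least $2^{cm}$ types.

Each player has $m^{m+1}$ strategies in $G^2$. Both bounds are therefore optimal up to a factor $O(\log m)$ in the exponent. In the one-shot game, elimination ends within $2m$ rounds.

We now describe $G$. Fix a survival system. The action set $A$, of size $m$, consists of:

- three actions $\mathsf T,\mathsf B,\mathsf C$;
- an *audit* for each pair $g$;
- a *claim* for each letter $\ell\in L$;
- a *probe* for each $(\ell,q)\in L\times Q$.

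Put
$$\kappa=\frac1{6\gamma n},\qquad\varepsilon=\frac{\kappa}{16n},\qquad\eta=\frac{\varepsilon}{15m}.$$
Table 1 gives the payoff $G(a,b)$ from playing the row action $a$ against the column action $b$. Brackets denote indicators.

| | $\mathsf T$ | $\mathsf B$ | $\mathsf C$ | audit | claim $\ell'$ | probe $(\ell',q')$ |
|---|---|---|---|---|---|---|
| $\mathsf T$ | $3$ | $-1$ | $-1$ | $-1$ | $1$ | $-1$ |
| $\mathsf B$ | $1$ | $0$ | $0$ | $0$ | $0$ | $0$ |
| $\mathsf C$ | $-3$ | $-3$ | $1$ | $-3$ | $-3$ | $-3$ |
| audit $g$ | $-1$ | $-1$ | $-1$ | $-1$ | $\kappa-[\ell'\in g]$ | $\kappa$ |
| claim $\ell$ | $\varepsilon-4$ | $\varepsilon-4$ | $\varepsilon-4$ | $\varepsilon-4$ | $\varepsilon-3$ | $\varepsilon-3-[\ell'\ne\ell]$ |
| probe $(\ell,q)$ | $-1$ | $-1$ | $-1$ | $-1$ | $0$ | $-[q\in\delta_\ell(q')]$ |

*Table 1. The stage game, before rescaling.*

Multiplying by $4/\eta$ makes the payoffs polynomially bounded integers. We work with the unscaled table, for which "near" means within less than $\eta/4$.

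A strategy in $G^2$ is a pair $(a,f)$. Here $a$ is the first action, and $f(b)$ is the second action after the opponent's first action $b$. We say that the strategy *rewards* $b$ if $f(b)=\mathsf T$. A *claim strategy* is a strategy $s=(\ell,f)$ that starts with a claim. It encodes the set
$$Y(s)=\{q\in Q: s\text{ rewards the probe }(\ell,q)\}.$$

A claim is costly, and only $(\mathsf T,\mathsf T)$ in the second round repays it. A claimant must therefore believe that the only likely probes are those she plans to reward. She must also prefer her claim to every probe of her own. If $q\notin\delta_{\ell'}(Y(s))$, the probe $(\ell',q)$ costs her almost nothing, so she must believe that it would go unrewarded. In this way her incentives constrain the set encoded by her *opponent*.

**Lemma 4.** In a game near $G^2$, let the claim strategy $s$ be a best reply to $\nu$. Then $Y(s)\ne\emptyset$. Moreover, for every pair $g$, the support of $\nu$ contains a claim strategy $s'$ with first action $\ell'\in g$ and $Y(s')\subseteq\delta_{\ell'}(Y(s))$.

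For the converse, let $\langle a,U\rangle$ denote the strategy that starts with $a$, plays $\mathsf T$ after the actions in $U\subseteq A$, and plays $\mathsf B$ after all others. For a family $\mathcal W$ of subsets of $Q$, let $K(\mathcal W)$ consist of the strategies $\langle a,U\rangle$ of three kinds:

- (i) $a\in\{\mathsf B,\mathsf C\}$;
- (ii) $a$ is $\mathsf T$, an audit, or a probe, and $U$ meets $\{\mathsf B,\mathsf C\}$;
- (iii) $a$ is a claim $\ell$, and $U\supseteq L\cup(\{\ell\}\times Y)$ for some $Y\in\mathcal W$.

**Lemma 5.** Suppose that $\mathcal W^k$ contains two disjoint sets. In every game near $G^2$, each strategy in $K(\mathcal W^{k+1})$ is the unique best reply to some probability on $K(\mathcal W^k)$.

One order of belief thus performs one step of the recursion in Definition 3. No error accumulates, because each step passes on only a set of tokens.

## 6 Discussion

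### 6.1 On Non-Monotonicity and Misalignment

Guarino and Ziegler trace the special effects of misalignment in dynamic games to the non-monotonicity of strong belief. Neither feature causes the difficulty in Theorem 2. The lower bound separates two monotone concepts, so no change in the treatment of contexts can avoid it while remaining between them.

Misalignment does not shorten explanations either. A player's separating type structure is an ordinary type structure, and the proof of Theorem 3(2) needs only one claimant. A single real type may therefore require exponentially many imaginary ones.

### 6.2 On Equilibrium

Whether some Nash equilibrium of a two-player tree reaches a given outcome is in NP, by the sequence form (Koller, Megiddo, and von Stengel, 1996). Unless $\mathrm{NP}=\mathrm{EXPTIME}$, consistency with RCSBR has no certificates that can be checked in polynomial time. In this sense, dropping the equilibrium assumption makes the analyst's problem harder.

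### 6.3 On the Scope of the Results

Theorem 1 does not cover relevant ties, and its algorithm is for two players. The perturbations allowed in Theorem 2 are an inverse-polynomial fraction of the payoff range. We do not know whether a constant fraction can be tolerated in twice-repeated games.

## Appendix A: Proofs

### A.1 Preliminaries

**Proof of Lemma 1.** Let $K$ be a strict best-reply set, and let $s_i\in K_i$ be the unique best reply to a probability $\nu$ on $K_{-i}$. The CPS $\mu=[\nu,\upsilon(K_{-i})]$ strongly believes $K_{-i}$, and $\rho_i(\mu)=\{s_i\}$ by Fact 1. So $K$ is an FSBRS.

By Fact 1 and induction, every FSBRS lies in every $\mathrm R^k$, and $\mathrm{SR}^k\subseteq\mathrm R^k$. Since $\mathrm R^\infty$ is a product set, the chain of inclusions in Part 1 follows.

For Part 2, suppose $K^k\subseteq\mathrm{SR}^k$. If $s_i\in K_i^{k+1}$ is the unique best reply to a probability $\nu$ on $K_{-i}^k$, then the CPS $[\nu,\upsilon(\mathrm{SR}^k_{-i})]$ shows that $s_i\in\mathrm{SR}_i^{k+1}$. Taking a constant sequence shows that strict best-reply sets survive Strong Rationalizability.

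Finally, a unique best reply to a belief on surviving profiles is not weakly dominated, so strict best-reply sets survive iterated admissibility. It is well known that iteratively admissible strategies are rationalizable. ∎

**Proof of Lemma 2.** At $h$, player $i$ can secure $v_i(h)$. A sequential best reply has expected payoff at least $v_i(h)$ there, so it allows an outcome that good.

Conversely, let $s_i$ satisfy the condition. For each own node $h$ allowed by $s_i$, let $z_h$ maximize $u_i$ among the outcomes after $h$ that $s_i$ allows. Let $t^h$ be the opponents' profile that follows the path to $z_h$ and, off that path, chooses successors minimizing $v_i$. List the nodes $h$ with predecessors first, and apply Fact 2 to the point masses on the $t^h$ in this order.

At such a node $h$, the resulting belief is the point mass on some $t^{h_0}$ with $h_0$ listed no later than $h$. Both $s_i$ and $t^{h_0}$ allow $h$, so $h$ lies on the path to $z_{h_0}$. Hence $h_0$ equals or precedes $h$. Against $t^{h_0}$, the strategy $s_i$ obtains $u_i(z_{h_0})$. Leaving the path at an own node $h'$ equal to or after $h$ yields at most
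$$v_i(h')\le u_i(z_{h'})\le u_i(z_{h_0}).$$
So $s_i$ is a sequential best reply. ∎

### A.2 Perfect Information

**Proof of Theorem 1.**

*Part 1, necessity.* Let $F$ be an FSBRS. We first show that it has one outcome. Otherwise, choose a longest history $h$ that is the last common predecessor of two distinct outcomes $z,z'\in\zeta(F)$. Let $i$ move at $h$, and take $s_i,s_i'\in F_i$ allowing $z$ and $z'$ respectively. By the choice of $h$, these strategies yield $z$ and $z'$ against every profile in the nonempty set $F_{-i}\cap S_{-i}(h)$. Each is optimal at $h$ against a belief on that set. Thus $u_i(z)=u_i(z')$, a relevant tie.

Let $z$ be the outcome of $F$, and let $x$ be a deviation from $z$ by $i$. Take a CPS $\mu$ for $i$ as in Definition 1, with initial belief $\nu$. By Fact 1, the best payoff against $\nu$ is $u_i(z)$. Every profile in the support of $\nu$ allows $x$ and, by Lemma 2, restricts to an element of $J_{-i}^x$. So some strategy allowing $x$ obtains at least $w_i(x)$ against $\nu$.

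If $w_i(x)\ge u_i(z)$, that strategy is a best reply. Fact 1 then gives an element of $\rho_i(\mu)\subseteq F_i$ that reaches $x$ against profiles in $F_{-i}$. This contradicts $\zeta(F)=\{z\}$.

*Part 1, sufficiency.* Assume the inequalities, and put $F_j(z)=J_j\cap S_j(z)$. Since $v_j\le w_j$, backward induction along the path gives $v_j(y)\le u_j(z)$ at every history $y$ on the path to $z$. So $z$ itself meets the condition of Lemma 2 at these histories, and we obtain:

> (†) $F_j(z)$ consists exactly of the strategies that follow the path to $z$ and restrict to an element of $J_j^x$ after each deviation $x$ by another player.

In particular, $F_j(z)\neq\emptyset$.

Fix $i$. By (†), there is a probability $\nu$ on $F_{-i}(z)$ whose marginal after each deviation $x$ by $i$ attains the minimum defining $w_i(x)$. The best replies to $\nu$ are then exactly the strategies in $S_i(z)$.

Given $s_i\in F_i(z)$, choose $\mu$ with $s_i\in\rho_i(\mu)$, and put $\mu'=[\nu,\upsilon(F_{-i}(z));\mu]$. This CPS strongly believes $F_{-i}(z)$. On the path it equals $\nu$. Every other own node allowed by $s_i$ follows another player's deviation, so no profile in $F_{-i}(z)$ allows it, and there $\mu'$ equals $\mu$. Hence $s_i\in\rho_i(\mu')$. Every element of $\rho_i(\mu')$ is justifiable and is a best reply to $\nu$, so it lies in $F_i(z)$. Thus $F(z)=\prod_jF_j(z)$ is an FSBRS with outcome $z$.

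*Part 2.* An FSBRS with outcome $z'$ is contained in $F(z')$, which is itself an FSBRS by Part 1. So $z\in Z^{\rm mis}$ if and only if, for each $i$, there is $z^i\in Z^{\rm al}$ such that some strategy in $F_i(z^i)$ allows $z$. By (†), this is the stated condition.

*Part 3.* Call the players $i$ and $j$, and fix rational weights $(c_z)_{z\in Z}$. For a history $y$ and a threshold $\theta\in u_j(Z)\cup\{-\infty\}$, consider the strategies in $J_j^y$ that allow an outcome with $u_j\ge\theta$. Let $V(y,\theta)$ be the minimum, over these strategies, of the total weight of the outcomes allowed.

For terminal $y$, this is $c_y$ if $u_j(y)\ge\theta$, and $+\infty$ otherwise. For other $y$, let $y',y''$ range over immediate successors. Lemma 2 gives
$$V(y,\theta)=\begin{cases}\min_{y'}V\big(y',\max\{\theta,v_j(y)\}\big)&\text{if $j$ moves at }y,\\[2pt]\min_{y'}\Big[V(y',\theta)+\sum_{y''\ne y'}V(y'',-\infty)\Big]&\text{if $i$ moves at }y.\end{cases}$$
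So $V$, and a minimizing strategy, can be computed in polynomial time.

By the minimax theorem, $w_i(x)$ is the largest $w$ for which some realization plan $r$ of $i$ in the subgame satisfies
$$w\le\sum_{z\text{ allowed by }s_j}r(z)u_i(z)\qquad\text{for all }s_j\in J_j^x.$$
Here $r(z)$ is the probability that $i$ allows $z$. Realization plans form a polytope with a linear-size description (Koller, Megiddo, and von Stengel, 1996). The recursion with $c_z=r(z)u_i(z)$ finds a violated constraint whenever there is one. Polynomial-time separation gives polynomial-time optimization (Grötschel, Lovász, and Schrijver, 1988), so we can compute every $w_i(x)$, and hence $Z^{\rm al}$.

Giving weight $-1$ to one outcome and $0$ to the rest decides whether some strategy in $J_j^x$ allows that outcome. Part 2 then yields $Z^{\rm mis}$. ∎

### A.3 Survival Systems

**Proof of Lemma 3.** EXPTIME is closed under complement and equals alternating polynomial space (Chandra, Kozen, and Stockmeyer, 1981). Take an alternating machine for the complement of $\Lambda$, working on a circular tape of polynomially many cells $N$. Its states form a set $P$ and its alphabet is $\Sigma$.

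We may assume the following normal form. At each step the existential player picks a bit $b$, and then the universal player picks a bit $e$. The state, the scanned symbol, and $(b,e)$ determine the transition. The machine stops only in its accepting state.

For a configuration $\omega$, let $\tau(\omega)\le\infty$ be the least number of steps within which the existential player can force acceptance. The word is in $\Lambda$ exactly when the initial configuration has $\tau(\omega_0)=\infty$.

Index the cells relative to the head, and let $Q=P\sqcup(\mathbb Z_N\times\Sigma)\sqcup\{\top\}$. Encode the configuration with state $p$ and symbols $(\sigma_j)$ by
$$Y_\omega=\{p\}\cup\{(j,\sigma_j):j\in\mathbb Z_N\}.$$
There are three kinds of pairs of letters.

- **Reset.** Both letters map every token to $Y_{\omega_0}$.
- **Two checks.** In the first check, both letters map $\top$ and every token in $P$ to $\{\top\}$, and all other tokens to $\emptyset$. The second check does the same with $\{0\}\times\Sigma$ in place of $P$.
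- **Steps.** There is one pair for each $(p,\sigma,b)$, with letters indexed by $e$. The pair asserts that the state is $p$ and the scanned symbol is $\sigma$. Both letters map to $\{\top\}$ the token $\top$, every state other than $p$, and every $(0,\sigma'')$ with $\sigma''\ne\sigma$.

  If $p$ is accepting, all remaining tokens are mapped to $\emptyset$. Otherwise, let the transition for $(p,\sigma,b,e)$ enter $p'$, write $\sigma'$, and move the head by $d$. Then $p\mapsto\{p'\}$, $(0,\sigma)\mapsto\{(-d,\sigma')\}$, and $(j,\sigma'')\mapsto\{(j-d,\sigma'')\}$ for $j\ne0$.

For a fixed machine, $\gamma$ is constant and $n=\Theta(N)$. A step with a false assertion about $\omega$ maps $Y_\omega$ to a set containing $\top$. A step with a true assertion maps it to the code of the next configuration, or to $\emptyset$ if $\omega$ is accepting. We claim:

> (a) For every integer $k\le\tau(\omega_0)$, the family $\mathcal W^k$ contains every set containing $\top$, and every $Y_\omega$ with $\tau(\omega)\ge k$.
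>
> (b) If $\tau(\omega_0)<\infty$, then $\mathcal W^{\tau(\omega_0)+2}=\emptyset$.

Claim (a) is clear for $k=0$. Assume it for $k$, let $k+1\le\tau(\omega_0)$, and consider a set listed in (a) for $k+1$. The reset maps it to $Y_{\omega_0}\in\mathcal W^k$. Every other letter maps it to a set containing $\top$, except for a true step applied to $Y_\omega$. In that case $\tau(\omega)\ge k+1$. So $\omega$ is not accepting, and some $e$ leads to a configuration with $\tau\ge k$. This proves (a).

For (b), induction on $k$ shows that $\tau(\omega)\le k$ implies $Y_\omega\notin\mathcal W^{k+1}$: use the true step with the existential player's optimal bit. The reset then excludes every set from $\mathcal W^{\tau(\omega_0)+2}$.

If $\tau(\omega_0)=\infty$, then (a) puts the disjoint sets $\{\top\}$ and $Y_{\omega_0}$ in $\mathcal W^\infty$. Otherwise (b) applies. ∎

### A.4 The Twice-Repeated Game

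We use the following properties of Table 1.

- All entries lie in $[-4,3]$, and all but $G(\mathsf T,\mathsf T)$ are at most $1$.
- Each of $\mathsf T,\mathsf B,\mathsf C$ is the unique best reply to itself, by a margin of at least $1$.
- No action obtains more than $0$ against $\mathsf B$.

We write $G(b,\nu)$ for the expected first-round payoff of action $b$ against $\nu$.

**Proof of Lemma 4.** All payoffs below are those of $G^2$ itself, where $s$ is within $\eta/2<\varepsilon$ of optimal against $\nu$. Let $\ell$ be the first action of $s$, and put $Y=Y(s)$ and $A^*=L\cup(\{\ell\}\times Y)$. Let $d$ be the $\nu$-probability of a first action outside $A^*$.

Against a first action in $A^*$, the strategy $s$ obtains at most $(\varepsilon-3)+3$. Against a probe $(\ell,q)$ with $q\notin Y$, it obtains at most $(\varepsilon-3)+1$. Against any other first action, it obtains at most $(\varepsilon-4)+3$. Its expected payoff is therefore at most $\varepsilon-d$.

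Let $r(b)$ be the probability that the opponent rewards $b$. Playing $b$ and then always $\mathsf B$ yields exactly $G(b,\nu)+r(b)$. Hence
$$G(b,\nu)+r(b)\le2\varepsilon-d\qquad\text{for all }b\in A.\tag{1}$$

Taking $b=\mathsf B$ gives $d\le2\varepsilon$.

If $Y$ were empty, claims would have probability $1-d$, and so $G(\mathsf T,\nu)\ge1-2d$. Then (1) would give $1\le4\varepsilon$, which is false. Thus $Y\ne\emptyset$.

Fix a pair $g$, and let $\alpha$ be the probability of a claim in $g$. The audit $g$ has $G(g,\nu)\ge\kappa-\alpha-2d$. By (1), $\alpha\ge\kappa-4\varepsilon\ge\kappa/2$. So some claim $\ell'\in g$ has probability at least $\kappa/4$.

Let $q\notin\delta_{\ell'}(Y)$. The probe $(\ell',q)$ obtains $0$ against $A^*$ and at least $-1$ elsewhere. By (1), $r(\ell',q)\le2\varepsilon$. The probability that at least one such probe is rewarded is therefore at most $2n\varepsilon=\kappa/8$. So some strategy $s'$ in the support starts with $\ell'$ and rewards none of them. That is, $Y(s')\subseteq\delta_{\ell'}(Y)$. ∎

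**Proof of Lemma 5.** Fix $s=\langle a,U\rangle\in K(\mathcal W^{k+1})$. Say that $\langle b,U'\rangle$ *matches* $s$ if $b\in U\Leftrightarrow a\in U'$. Against a matching strategy, the second round is $(\mathsf T,\mathsf T)$ or $(\mathsf B,\mathsf B)$.

*Step 1.* We find a probability $\nu_0$ on matching strategies in $K(\mathcal W^k)$ against which, in $G^2$, the strategy $s$ beats every strategy with another first action by at least $\varepsilon$. A strategy starting with $b$ obtains at most $G(b,\nu_0)+3r(b)$, where $r(b)$ is the probability that $b$ is rewarded.

For kind (i), use the point mass on $\langle a,U\cap\{a\}\rangle$. No other first action is rewarded, and $a$ is the best reply to itself by a margin of $1$.

For kind (ii), choose $b\in U\cap\{\mathsf B,\mathsf C\}$ and use the point mass on $\langle b,\{a\}\rangle$. Then $s$ obtains $2$, and every other first action yields at most $1$.

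For kind (iii), let $a=\ell$, and let $Y\in\mathcal W^{k+1}$ be as in the definition of $K$. In each pair $g$ choose a letter $\ell_g$ with $\delta_{\ell_g}(Y)\in\mathcal W^k$. Let $\nu_0$ put probability $\kappa$ on each of the $\gamma$ strategies
$$\big\langle\ell_g,\ L\cup(\{\ell_g\}\times\delta_{\ell_g}(Y))\big\rangle.$$
Spread the remaining probability $1-\gamma\kappa\ge5/6$ uniformly over the strategies $\langle(\ell,q),\{\ell,\mathsf C\}\rangle$ with $q\in Y$.

All these strategies match $s$, which obtains $\varepsilon$. Every other first action yields at most $0$:

- $\mathsf T$ yields at most $2\gamma\kappa-1<0$.
- $\mathsf B$ yields at most $0$.
- $\mathsf C$ yields at most $-3+3=0$.
- An audit yields at most $\kappa-\kappa=0$.
- Another claim yields at most $\varepsilon-3+3\gamma\kappa<0$.
- A probe $(\ell',q)$ has first-round payoff at most $0$. It is rewarded only if $\ell'$ is some $\ell_g$ and $q\in\delta_{\ell'}(Y)$, and then with probability $\kappa$. In that case its first-round payoff is at most $-(1-\gamma\kappa)/|Y|\le-1/(2n)$, while $3\kappa\le1/(2n)$.

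*Step 2.* For each $b\in A$, define a matching strategy $t_b$: it is $\langle b,A\rangle$ if $b\in U$, and $\langle b,A\setminus\{a\}\rangle$ otherwise.

Each $t_b$ belongs to $K(\mathcal W^k)$. This is immediate unless $b$ is a claim outside $U$. In that case $a$ is not a claim, since strategies of kind (iii) reward all claims. If $a$ is a probe, one of the two disjoint sets in $\mathcal W^k$ omits its token. So $t_b$ is of kind (iii).

*Step 3.* Add weight $\eta$ to each $t_b$, on top of $\nu_0$. Total payoffs lie in $[-8,6]$. Under these weights, $s$ therefore beats every strategy with another first action by at least $\varepsilon-14m\eta\ge\eta$.

Now consider a different strategy with first action $a$. It differs from $s$ after some $b$. All strategies with positive weight match $s$, so it gains against none of them, and it loses at least $1$ against $t_b$. It too is beaten by at least $\eta$.

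The total weight is at most $2$. After normalization, $s$ is the best reply by a margin of at least $\eta/2$. Changing each payoff by less than $\eta/4$ leaves it the unique best reply. ∎

**Proof of Theorem 2, lower bound.** Take the system from Lemma 3 and its game $G$. Fix a letter $\ell$, and let $z$ be the outcome in which both players choose $\ell$ and then $\mathsf T$.

If $\mathcal W^\infty$ contains two disjoint sets, Lemma 5 shows that $K(\mathcal W^\infty)\times K(\mathcal W^\infty)$ is a strict best-reply set. It contains the profile in which both players use $\langle\ell,A\rangle$. So $z\in Z^{\rm str}$.

By Lemma 4, induction, and the closure of $\mathcal W^k$ under supersets,
$$\text{every claim strategy }s\in\mathrm R_i^{k+1}\text{ has }Y(s)\in\mathcal W^k.\tag{2}$$
If $\mathcal W^\infty$ is empty, no claim strategy is rationalizable, and $z\notin Z^{\rm rat}$. The hardness statements follow, using Lemma 1. ∎

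**Proof of Theorem 2, upper bound.** Consider an arbitrary game. Its normal form has exponential size, so linear programming computes $Z^{\rm rat}$ in exponential time.

For $Z^{\rm al}$ and $Z^{\rm mis}$, run through all profiles $(Z_j)_j$ of subsets of $Z$. Call the event $S_{-i}$ *required*. Call $S_{-i}(h)$ required if some outcome through $h$ lies in $Z_j$ for all $j\ne i$. Initially let $F_j$ consist of the strategies that allow only outcomes in $Z_j$. Repeatedly delete any $s_i\in F_i$ for which no CPS $\mu$ satisfies
$$s_i\in\rho_i(\mu)\subseteq F_i\quad\text{and}\quad\mu(F_{-i}|C)=1\text{ for all required }C.\tag{3}$$

If the limit is nonempty, it is an FSBRS, because every conditioning event met by $F_{-i}$ is required. Conversely, let $F'$ be an FSBRS, and let $Z_j$ be the set of outcomes allowed by strategies in $F'_j$. Then $F'_{-i}$ meets every required event, so no element of $F'$ is ever deleted. The nonempty limits therefore determine $Z^{\rm al}$ and $Z^{\rm mis}$. There are exponentially many runs, each with exponentially many tests of (3).

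It remains to perform one test in exponential time. Suppose $\mu$ satisfies (3). For numbers $\lambda_t\ge0$, indexed by $t\in S_{-i}$, put $\mu'(t|C)=\lambda_t\,\mu(t|C)$. Require that $\mu'(E|C)=\mu(E|C)$ for every conditioning event $C$ and every $E$ that is a conditioning event or a set $S_{-i}(z)$ with $z\in Z$.

These are polynomially many linear equations in $\lambda$, and $\lambda\equiv1$ solves them. By Carathéodory's theorem, some nonnegative solution has polynomially many nonzero entries. The resulting $\mu'$ is a CPS. It gives every strategy the same conditional expected payoffs as $\mu$, and its supports are no larger. So it satisfies (3).

We may therefore enumerate the exponentially many supports of polynomial size. For each, the CPS axioms and (3) form a Boolean combination of exponentially many polynomial inequalities, of degree at most two, in polynomially many variables. The satisfiability of such a formula, with $M$ polynomials in $r$ variables, is decidable in time $(2M)^{O(r)}$ times a polynomial in the formula's length (Renegar, 1992). This is exponential. ∎

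**Proof of Theorem 3.** We apply the construction in the proof of Lemma 3 to deterministic machines, which ignore $b$ and $e$. Each machine increments a binary counter on $N-1$ cells, with an end marker in the remaining cell. Then $m=\Theta(N)$ and $|L|$ is constant. Let $z$ be as in the proof of Theorem 2.

*Part 1.* Let the machine accept when the counter overflows, so that $2^{N-1}\le\tau(\omega_0)<\infty$. By claim (a), $\mathcal W^k$ contains two disjoint sets for all $k\le\tau(\omega_0)$. Lemma 5 and Lemma 1(2) then give $z\in\zeta(\mathrm{SR}^k)$ for these $k$. By claim (b) and (2), $z\notin Z^{\rm rat}$.

*Part 2.* Let the machine count cyclically forever. Its run $\omega_0,\omega_1,\dots$ visits at least $2^{N-1}$ distinct configurations and scans every cell infinitely often. Since it never accepts, $z\in Z^{\rm str}\subseteq Z^{\rm al}$.

No proper subset of any $Y_{\omega_t}$ belongs to $\mathcal W^\infty$. Indeed, both letters of a true step map $Y_{\omega_t}$ bijectively onto $Y_{\omega_{t+1}}$ in the same way, so they preserve membership in $\mathcal W^\infty$. A missing token either is the state or eventually describes the scanned cell. At that point a check maps the subset to $\emptyset$.

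Now take a type structure in which $z$ occurs at a state of RCSBR. Call a strategy–type pair *good* if it is one player's component of a state of RCSBR. The strategy of a good pair is rationalizable. It is a best reply to its type's initial belief, and that belief is concentrated on the opponent's good pairs.

Start from a good pair whose strategy is a claim strategy. Apply Lemma 4, first with the reset and then repeatedly with true steps. For every $t$ we obtain a good pair whose strategy $s^t$ is a claim strategy with $Y(s^t)\subseteq Y_{\omega_t}$.

Suppose that, for some $t,t'$ with $\omega_t\ne\omega_{t'}$, the two pairs have the same player, type, and first action. Once the first action is fixed, expected payoff is a sum over the opponent's first actions $b$ of terms that depend only on $f(b)$. Any strategy that follows $s^t$ after some $b$ and $s^{t'}$ after the others is therefore a best reply to the same initial belief, and so is rationalizable.

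One such strategy encodes $Y(s^t)\cap Y(s^{t'})$. By (2), this set lies in $\mathcal W^\infty$. But it is contained in $Y_{\omega_t}\cap Y_{\omega_{t'}}$, a proper subset of $Y_{\omega_t}$. This is a contradiction.

Each type thus accounts for at most $|L|$ distinct configurations. The structure has at least $2^{N-1}/|L|=2^{\Omega(m)}$ types. ∎
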